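\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\title{Random midpoints and the depth of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how close to the boundary of a convex body the midpoint of two random points can typically lie. Let $K\subset\R^n$ have its centroid at the origin, and let $X,Y$ be independent and uniformly distributed on $K$. Huang, Slomka, Tkocz and Vritsiou conjectured that the largest possible value of $\E\|X+Y\|_K$ behaves like the value for the cube, which is $2-(1+o(1))\sqrt{\pi/n}$. We prove that
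\[
\E\|X+Y\|_K\le 2-\frac12\sqrt{\frac{\pi}{n+1}}
\]
for every such $K$, which is the conjectured order. In every dimension the gap to $2$ is at least half of that of the cube. The cube itself is not asymptotically extremal. When the centroid is replaced by a third random point, we also find the optimal asymptotic constant, and it is attained by simplices.
\end{abstract}

\maketitle

\section{Introduction}

This paper answers the question
\[
\text{``How deep inside a convex body is the midpoint of two random points?'',}
\]
which was raised, in a quantitative form, by Huang, Slomka, Tkocz and Vritsiou \cite[Section 6]{HSTV} in their work on Hadwiger's covering problem. A single uniform point of an $n$-dimensional convex body lies at relative distance about $1/n$ from the boundary, whatever the body. Averaging two independent points should move them much further inside. The difficulty is to prove this without any information on the shape of the boundary.

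Let $K\subset\R^n$ be a convex body, that is, a compact convex set with nonempty interior. We call $K$ \emph{centered} if its centroid is the origin. Its gauge is then $\|x\|_K:=\inf\{t>0:x\in tK\}$. No symmetry is assumed.

\begin{definition}
Let $p$ be an interior point of $K$. The depth of $x\in K$ relative to $p$ is
\[
d_K(x;p):=1-\|x-p\|_{K-p}\in[0,1].
\]
\end{definition}

Throughout, $X,Y,Z$ are independent and uniformly distributed on $K$, and
\[
M_\lambda:=\lambda X+(1-\lambda)Y,\qquad M:=M_{1/2}.
\]
For centered $K$ we put $D(K):=2\,\E\, d_K(M;0)=2-\E\|X+Y\|_K$. The problem is to find the size of
\begin{equation}\label{eq:problem}
\delta_n:=\inf\{D(K):\ K\subset\R^n\text{ is a centered convex body}\}.\tag{MID}
\end{equation}
Since $\E\|X\|_K=n/(n+1)$, the triangle inequality gives $\delta_n\ge 2/(n+1)$. On the other hand, the cube $Q_n=[-1,1]^n$ has $D(Q_n)\sim\sqrt{\pi/n}$. Conjecture 6.3 of \cite{HSTV} predicts that the extremal bodies in \eqref{eq:problem} behave similarly to the cube. We read this as the statement that $\delta_n$ has order $n^{-1/2}$.

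Our first main result bounds the whole distribution of the depth, for arbitrary weights.

\begin{thm}\label{thm:tail}
Let $K\subset\R^n$ be a centered convex body, and let $\lambda,s\in(0,1)$ be such that
\begin{equation}\label{eq:kappa}
\kappa:=1-\frac{s^2}{(1-\lambda)(\lambda+s)}>0 .
\end{equation}
Then
\begin{itemize}
\item[(i)] $\P\big(d_K(M_\lambda;Z)\ge s\big)\ge\kappa^n$;
\item[(ii)] $\P\big(d_K(M_\lambda;0)\ge s\big)\ge\kappa^n$.
\end{itemize}
\end{thm}

As $\lambda\to0$ the right-hand side tends to $(1-s)^n$, which is the exact probability for a single point. What matters is that for fixed $\lambda$ the loss $1-\kappa$ is \emph{quadratic} in $s$. For example,
\[
\P\big(M\in(1-s)K\big)\ge(1-4s^2)^n,\qquad 0<s<\tfrac12,
\]
while for the cube this probability equals $(1-s^2)^n$.

Comparing Theorem \ref{thm:tail} with cubes and simplices gives our second main result. We write $\Delta_n$ for a centered simplex, and $D^*(K):=2\,\E\,d_K(M;Z)$ for the analogue of $D(K)$ with a random base point.

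\begin{thm}\label{thm:main}
The following statements hold, the infima being over centered convex bodies in $\R^n$.
\begin{itemize}
\item[(i)] For every $n\ge1$,
\[
\frac12\sqrt{\frac{\pi}{n+1}}\le\frac12D(Q_n)\le\delta_n\le D(Q_n)\le\sqrt{\frac\pi n}.
\]
\item[(ii)] For every $n\ge1$ and $0<\lambda\le\frac12$,
\[
\frac1{16}\bigg(\frac1n+\sqrt{\frac\lambda n}\bigg)\le\inf_K\big(1-\E\|M_\lambda\|_K\big)\le3\bigg(\frac1n+\sqrt{\frac\lambda n}\bigg).
\]
\item[(iii)] As $n\to\infty$, we have $D(\Delta_n)/D(Q_n)\to1/\sqrt2$.
\item[(iv)] As $n\to\infty$, we have $\inf_KD^*(K)\sim D^*(\Delta_n)\sim\frac12\sqrt{\pi/n}$.
\end{itemize}
\end{thm}

Part (i) proves the conjecture. Part (iii) shows that it cannot be strengthened to $\delta_n\sim D(Q_n)$. We do not determine the asymptotic constant in \eqref{eq:problem}: the theorem places all limit points of $\sqrt n\,\delta_n$ between $\sqrt\pi/2$ and $\sqrt{\pi/2}$.

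\subsection{Connections to the literature}

Norms of sums of uniform random points were studied by Bourgain, Meyer, Milman and Pajor \cite{BMMP}. For symmetric bodies, Arias-de-Reyna, Ball and Villa \cite{ABV} showed that $\|X+Y\|_K\ge\sqrt2-o(1)$ with high probability; see also Gluskin and Milman \cite{GM}. These results say that the midpoint cannot be too deep, and the model case is the Euclidean ball. Problem \eqref{eq:problem} asks for the opposite inequality.

The closest earlier work is \cite{HSTV}, where thin-shell estimates are used to show that the density of $M$ has a much higher peak than that of $X$. Campos, van Hintum, Morris and Tiba \cite{CHMT} bounded this gain in terms of the isotropic constant, and by the slicing theorem of Klartag and Lehec \cite{KL} their gain is exponential in $n$. See \cite{Renyi} for recent progress and for the relation with the min-entropy of sums. Those results concern the peak of the density, whereas $D(K)$ depends on the position of a typical midpoint. We know of no earlier bound for all centered bodies that improves on the order $1/n$ in \eqref{eq:problem}.

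The tools in our proof are classical. We estimate the volume of an auxiliary body through its fibres, in the manner of Rogers and Shephard \cite{RS}. Each fibre is replaced by a Minkowski combination of itself and its reflection. This is the mechanism behind the rearrangement inequalities of Rogers \cite{Ro} and of Brascamp, Lieb and Luttinger \cite{BLL}. The passage from an average over $K$ to the value at the centroid, by log-concavity and Jensen's inequality, follows an idea of Milman and Pajor \cite{MP}. The additional ingredient is the third random point $Z$, together with a choice of fibres for which the first-order loss cancels.

\subsection{Structure of the paper}
Section \ref{sec:symmetry} relates Theorem \ref{thm:tail} to measures of symmetry and is not used afterwards. Section \ref{sec:depth} records the properties of the depth that we need. Section \ref{sec:fibres} contains the main estimate, Proposition \ref{prop:tilted}, and the proof of Theorem \ref{thm:tail}. In Section \ref{sec:examples} we treat cubes and simplices and prove Theorem \ref{thm:main}.

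\subsection{Notation}
\begin{itemize}
\item $|A|$ is the Lebesgue measure of $A$, and $\langle\cdot,\cdot\rangle$ is the Euclidean inner product;
\item $pA-qB:=\{px-qy:x\in A,\ y\in B\}$;
\item $I_n:=\int_0^1(1-u^2)^n\,du$;
\item $a_n\sim b_n$ means that $a_n/b_n\to1$.
\end{itemize}

\section{Connection to measures of symmetry}\label{sec:symmetry}

The midpoint $M$ has density $x\mapsto 2^n|K\cap(2x-K)|/|K|^2$. Hence, for $0<\rho<1$,
\begin{equation}\label{eq:KB}
\frac{\P(M\in\rho K)}{\P(X\in\rho K)}\le2^n\max_x\frac{|K\cap(2x-K)|}{|K|}.
\end{equation}
The maximum on the right is the K\"ovner--Besicovitch measure of symmetry of $K$. This is how random midpoints enter the covering problem. Conjecture 6.1 of \cite{HSTV} asks for the left-hand side of \eqref{eq:KB} to be exponentially large for some $\rho$.

Theorem \ref{thm:tail}(ii) gives this for every fixed $\rho\in(\frac12,1)$. Indeed, with $\rho=1-s$ and $\lambda=\frac12$,
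\[
\frac{\P(M\in\rho K)}{\P(X\in\rho K)}\ge\bigg(1+\frac{s(1-2s)}{(1+2s)(1-s)}\bigg)^n,
\]
and the right-hand side equals $(10/9)^n$ at $\rho=3/4$. We claim nothing new about the right-hand side of \eqref{eq:KB}, whose exponential growth is known from \cite{CHMT,KL}.

\section{On the depth function}\label{sec:depth}

We use two theorems of Pr\'ekopa \cite{Pr}.
\begin{itemize}
\item[(P1)] If a measure $\nu$ on $\R^n$ has a log-concave density, then
\[
\nu\big((1-\theta)A+\theta B\big)\ge\nu(A)^{1-\theta}\nu(B)^\theta
\]
for all convex bodies $A,B$ and all $\theta\in(0,1)$.
\item[(P2)] If $f$ is log-concave on $\R^k\times\R^n$, then $z\mapsto\int_{\R^k}f(w,z)\,dw$ is log-concave.
\end{itemize}

In this section and the next, we fix a centered convex body $K$ and numbers $\lambda,s\in(0,1)$ satisfying \eqref{eq:kappa}. We set $\mu:=1-\lambda$ and
\[
G(z):=\P\big(\lambda X+\mu Y-sz\in(1-s)K\big),\qquad z\in\R^n.
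\]

\begin{lemma}\label{lem:G}
For every interior point $z$ of $K$ we have $G(z)=\P(d_K(M_\lambda;z)\ge s)$. Moreover, there exists $\xi\in\R^n$ such that
\begin{equation}\label{eq:support}
G(z)\,e^{\langle\xi,z\rangle}\le G(0)\qquad\text{for all }z\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
The inequality $d_K(x;z)\ge s$ means that $x-z\in(1-s)(K-z)$, that is, $x-sz\in(1-s)K$. This proves the first claim.

The function $|K|^2G$ is a marginal of the indicator of the convex set
\[
\{(x,y,z)\in K\times K\times\R^n:\ \lambda x+\mu y-sz\in(1-s)K\},
\]
so $G$ is log-concave by (P2). The origin is an interior point of $K$, and therefore $(0,0,0)$ is an interior point of this set. It follows that $G$ is positive near $0$. The concave function $\log G$ thus has a supergradient at $0$. Calling it $-\xi$, we obtain \eqref{eq:support}.
\end{proof}

\section{Symmetrization of fibres and the tail estimate}\label{sec:fibres}

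In view of Lemma \ref{lem:G}, it suffices to bound exponentially weighted averages of $G$ from below.

\begin{proposition}\label{prop:tilted}
For every $\xi\in\R^n$ we have $\E\big[G(Z)e^{\langle\xi,Z\rangle}\big]\ge\kappa^n$.
\end{proposition}

The proof rests on two lemmas. The first is a weighted Brunn--Minkowski inequality for a body and its reflection.

\begin{lemma}\label{lem:BM}
Let $F\subset\R^n$ be a convex body with centroid $m$. For all $p,q>0$ and $\eta\in\R^n$,
\[
\int_{pF-qF}e^{\langle\eta,u\rangle}\,du\ge(p+q)^n\,|F|\,e^{(p-q)\langle\eta,m\rangle}.
\]
\end{lemma}

\begin{proof}
Put $\theta:=q/(p+q)$ and $\nu(dv):=e^{(p+q)\langle\eta,v\rangle}dv$. After the substitution $u=(p+q)v$, the integral becomes $(p+q)^n\,\nu\big((1-\theta)F+\theta(-F)\big)$. Jensen's inequality gives
\[
\nu(F)\ge|F|e^{(p+q)\langle\eta,m\rangle},\qquad\nu(-F)\ge|F|e^{-(p+q)\langle\eta,m\rangle}.
\]
The claim follows from (P1), since $(1-2\theta)(p+q)=p-q$.
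\end{proof}

We now choose the fibres. Define the positive numbers
\[
r:=\frac s\lambda,\qquad b:=\frac{\lambda s}{\lambda+s},\qquad a:=\kappa\mu=\mu-\frac{s^2}{\lambda+s}.
\]
Since $rb=s^2/(\lambda+s)$ and $b/r=\lambda^2/(\lambda+s)$, they satisfy
\begin{equation}\label{eq:sizes}
b+\frac br=\lambda,\qquad a+rb=\mu,\qquad b+rb=s,\qquad a+\frac br=1-s.
\end{equation}
For $\sigma,\tau\in\R^n$ consider the compact convex set, possibly empty,
\[
F_{\sigma,\tau}:=bK\cap(\sigma-bK)\cap(\tau-aK).
\]
Finally, let
\[
\Omega:=\{(x,y,z)\in K^3:\ \lambda x+\mu y-sz\in(1-s)K\},
\]
and define a linear map of $\R^{3n}$ by
\[
L(\sigma,\tau,u):=\Big(\frac{\sigma+u}{\lambda},\ \frac{\tau-ru}{\mu},\ \frac{\sigma-ru}{s}\Big).
\]
The matrix with rows $(1,0,1)$, $(0,1,-r)$, $(1,0,-r)$ has determinant $-(1+r)$. Therefore
\begin{equation}\label{eq:jac}
|\det L|=\Big(\frac{1+r}{\lambda\mu s}\Big)^n.
\end{equation}

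\begin{lemma}\label{lem:inclusion}
If $u\in r^{-1}F_{\sigma,\tau}-F_{\sigma,\tau}$, then $L(\sigma,\tau,u)\in\Omega$.
\end{lemma}

\begin{proof}
Write $u=v/r-w$ with $v,w\in F_{\sigma,\tau}$, and let $(x,y,z):=L(\sigma,\tau,u)$. By convexity, $\alpha K+\beta K=(\alpha+\beta)K$ for $\alpha,\beta>0$. Hence \eqref{eq:sizes} gives
\begin{align*}
\lambda x=\sigma+u&=(\sigma-w)+v/r\in bK+(b/r)K=\lambda K,\\
\mu y=\tau-ru&=(\tau-v)+rw\in aK+rbK=\mu K,\\
sz=\sigma-ru&=(\sigma-v)+rw\in bK+rbK=sK,\\
\lambda x+\mu y-sz=\tau+u&=(\tau-w)+v/r\in aK+(b/r)K=(1-s)K.
\end{align*}
These are the four conditions that define $\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tilted}]
Let $S$ be the set of pairs $(\sigma,\tau)$ with $|F_{\sigma,\tau}|>0$. For such a pair, let $m_{\sigma,\tau}$ be the centroid of $F_{\sigma,\tau}$.

\medskip
\noindent\emph{Step I:} We estimate the integral fibre by fibre. By the definition of $G$, the change of variables $L$, and Lemma \ref{lem:inclusion},
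\begin{align*}
|K|^3\,\E\big[G(Z)e^{\langle\xi,Z\rangle}\big]
&=\int_\Omega e^{\langle\xi,z\rangle}\,dx\,dy\,dz\\
&\ge|\det L|\int_S\int_{r^{-1}F_{\sigma,\tau}-F_{\sigma,\tau}}e^{\langle\xi,\sigma-ru\rangle/s}\,du\,d\sigma\,d\tau.
\end{align*}
We apply Lemma \ref{lem:BM} to the inner integral with $p=1/r$, $q=1$ and $\eta=-r\xi/s$. This yields
\begin{equation}\label{eq:step1}
|K|^3\,\E\big[G(Z)e^{\langle\xi,Z\rangle}\big]\ge|\det L|\,\Big(1+\frac1r\Big)^nJ,
\end{equation}
where
\[
J:=\int_S|F_{\sigma,\tau}|\exp\Big(\frac1s\big\langle\xi,\sigma-(1-r)m_{\sigma,\tau}\big\rangle\Big)\,d\sigma\,d\tau.
\]

\medskip
\noindent\emph{Step II:} We bound $J$. Let $A,B,C$ be independent and uniform on $aK,bK,bK$ respectively. The map $(A,B,C)\mapsto(B+C,A+B,B)$ preserves volume. It follows that $(B+C,A+B,B)$ is uniform on
\[
\{(\sigma,\tau,v):\ v\in F_{\sigma,\tau}\},
\]
and that this set has volume $(ab^2)^n|K|^3$. Thus the pair $(B+C,A+B)$ has density $|F_{\sigma,\tau}|/\big((ab^2)^n|K|^3\big)$, and
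\[
m_{B+C,\,A+B}=\E[B\mid B+C,\,A+B].
\]
As $K$ is centered, both $B+C$ and $m_{B+C,\,A+B}$ have mean zero. By Jensen's inequality,
\begin{equation}\label{eq:step2}
\frac{J}{(ab^2)^n|K|^3}=\E\exp\Big(\frac1s\big\langle\xi,B+C-(1-r)m_{B+C,\,A+B}\big\rangle\Big)\ge1.
\end{equation}

\medskip
\noindent\emph{Step III:} Combining \eqref{eq:jac}, \eqref{eq:step1} and \eqref{eq:step2}, we obtain
\[
\E\big[G(Z)e^{\langle\xi,Z\rangle}\big]\ge\Big(\frac a\mu\cdot\frac{b(1+r)}{s}\cdot\frac{b(1+1/r)}{\lambda}\Big)^n.
\]
The last two fractions equal $1$ by \eqref{eq:sizes}, and $a/\mu=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
The point $Z$ is almost surely interior to $K$ and is independent of $M_\lambda$. By Lemma \ref{lem:G}, the probability in (i) is therefore $\E\,G(Z)$. So (i) is the case $\xi=0$ of Proposition \ref{prop:tilted}. For (ii), take $\xi$ as in \eqref{eq:support}. Then
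\[
\P\big(d_K(M_\lambda;0)\ge s\big)=G(0)\ge\E\big[G(Z)e^{\langle\xi,Z\rangle}\big]\ge\kappa^n.\qedhere
\]
\end{proof}

\section{The cube and the simplex}\label{sec:examples}

We first note that
\begin{equation}\label{eq:In}
\frac12\sqrt{\frac\pi{n+1}}\le I_n=\frac{\sqrt\pi\,\Gamma(n+1)}{2\,\Gamma(n+\frac32)}\le\frac12\sqrt{\frac\pi n}.
\end{equation}
The upper bound follows from $1-u^2\le e^{-u^2}$. The lower bound follows from the log-convexity of $\Gamma$, which gives $\Gamma(n+\frac32)^2\le\Gamma(n+1)\Gamma(n+2)$.

\begin{lemma}\label{lem:cube}
We have $D(Q_n)=2I_n$. Moreover, for $K=Q_n$ and $0<\lambda\le\frac12$,
\[
\E\,d_{Q_n}(M_\lambda;0)\le\frac2n+\sqrt{\frac{2\pi\lambda}{n}}.
\]
\end{lemma}

\begin{proof}
The coordinates of $M$ are independent with density $1-|t|$ on $[-1,1]$. Hence $\P(d_{Q_n}(M;0)\ge s)=(1-s^2)^n$ for $0<s<1$. Integrating in $s$ proves the first claim.

Let $U,V$ be independent and uniform on $[-1,1]$, and let $0<s<1$. If $\lambda(1-U)<s/2$ and $1-V<s/2$, then $\lambda U+(1-\lambda)V>1-s$. By symmetry,
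\[
\P\big(|\lambda U+(1-\lambda)V|>1-s\big)\ge2\min\Big\{1,\frac s{4\lambda}\Big\}\frac s4=\min\Big\{\frac s2,\frac{s^2}{8\lambda}\Big\}.
\]
Consequently $\P(d_{Q_n}(M_\lambda;0)\ge s)\le e^{-ns/2}+e^{-ns^2/(8\lambda)}$. Integrating over $s>0$ proves the second claim.
\end{proof}

\begin{lemma}\label{lem:simplex}
As $n\to\infty$,
\[
D(\Delta_n)\sim\sqrt{\frac\pi{2n}},\qquad D^*(\Delta_n)\le(1+o(1))\,\frac12\sqrt{\frac\pi n}.
\]
\end{lemma}

\begin{proof}
Put $N:=n+1$, and write $x_1,\dots,x_N$ for the barycentric coordinates of $x\in\Delta_n$. For $0<s<1$, the condition $x-sp\in(1-s)\Delta_n$ says that $x_i\ge sp_i$ for all $i$. Thus $d_{\Delta_n}(x;p)=\min_ix_i/p_i$. The centroid has all coordinates equal to $1/N$, so
\[
D(\Delta_n)=N\,\E\min_i(X_i+Y_i),\qquad D^*(\Delta_n)=\E\min_i\frac{X_i+Y_i}{Z_i}.
\]
We use the standard representation
\[
X_i=E_i/T,\qquad Y_i=E_i'/T',\qquad Z_i=E_i''/T''.
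\]
Here $E_i,E_i',E_i''$ are independent exponential variables of mean one, and $T,T',T''$ are their respective sums over $i$. The triple $(T,T',T'')$ is independent of $(X,Y,Z)$. Set $T_-:=\min\{T,T'\}$ and $T_+:=\max\{T,T'\}$. Since $\E|T-T'|\le\sqrt{2N}$,
\begin{equation}\label{eq:T}
\E\,T_\pm=N\pm\tfrac12\E|T-T'|\sim N.
\end{equation}

\medskip
\noindent\emph{Step I:} We have
\[
T_-\min_i(X_i+Y_i)\le\min_i(E_i+E_i')\le T_+\min_i(X_i+Y_i).
\]
Taking expectations, and using independence and \eqref{eq:T}, we find
\[
D(\Delta_n)\sim\E\min_i(E_i+E_i')=\int_0^\infty\big((1+t)e^{-t}\big)^N\,dt.
\]
The function $(1+t)e^{-t}$ is integrable and strictly decreasing on $[0,\infty)$, and its logarithm is $-t^2/2+O(t^3)$ near $0$. By Laplace's method the integral is asymptotic to $\sqrt{\pi/(2N)}$.

\medskip
\noindent\emph{Step II:} Similarly,
\[
\frac{T_-}{T''}\,\min_i\frac{X_i+Y_i}{Z_i}\le R:=\min_i\frac{E_i+E_i'}{E_i''}.
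\]
By independence, Jensen's inequality and \eqref{eq:T}, we have $\E[T_-/T'']\ge\E[T_-]/N=1-o(1)$. Hence $D^*(\Delta_n)\le(1+o(1))\,\E R$. For $t>0$,
\[
\P(E_i+E_i'\le tE_i'')=\E\,e^{-(E_i+E_i')/t}=\Big(\frac t{1+t}\Big)^2.
\]
We substitute $v=t/(1+t)$ and use $(1+v)^2\le1+3v$ on $[0,1]$ to get
\[
\E R=\int_0^1\frac{(1-v^2)^{n+1}}{(1-v)^2}\,dv=\int_0^1(1-v^2)^{n-1}(1+v)^2\,dv\le I_{n-1}+\frac3{2n}.
\]
The second claim now follows from \eqref{eq:In}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\lambda=\frac12$ and $0<s<\frac12$ we have $\kappa=1-4s^2/(1+2s)\ge1-4s^2>0$. Integrating the two estimates of Theorem \ref{thm:tail} shows that, for every centered $K$,
\begin{equation}\label{eq:lower}
\min\{D(K),D^*(K)\}\ge2\int_0^{1/2}(1-4s^2)^n\,ds=I_n.
\end{equation}
Part (i) follows from \eqref{eq:lower}, Lemma \ref{lem:cube} and \eqref{eq:In}. Part (iii) follows from Lemma \ref{lem:simplex}, since $D(Q_n)=2I_n\sim\sqrt{\pi/n}$. Part (iv) follows from \eqref{eq:lower}, \eqref{eq:In} and the second claim of Lemma \ref{lem:simplex}.

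It remains to prove (ii). The upper bound is contained in Lemma \ref{lem:cube}, as $\sqrt{2\pi}<3$. For the lower bound take
\[
s:=\max\bigg\{\frac1{4n},\sqrt{\frac\lambda{4n}}\bigg\}\in(0,1).
\]
Since $\lambda\le\frac12$, we have $1-\kappa\le2\min\{s,s^2/\lambda\}\le1/(2n)$. Bernoulli's inequality gives $\kappa^n\ge\frac12$. By Theorem \ref{thm:tail}(ii),
\[
1-\E\|M_\lambda\|_K=\E\,d_K(M_\lambda;0)\ge\frac s2\ge\frac1{16}\bigg(\frac1n+\sqrt{\frac\lambda n}\bigg).\qedhere
\]
\end{proof}

\end{document}
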